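\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\hn}{\widehat\nabla}
\newcommand{\hT}{\widehat T}
\newcommand{\hR}{\widehat R}
\newcommand{\hrho}{\widehat\rho}
\newcommand{\mean}{\overrightarrow{\operatorname{H}}}
\newcommand{\gmean}{\overrightarrow{\widehat{\operatorname{H}}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}

\title[Preservation of the Lagrangian condition]
{A short proof that generalized mean curvature flows preserve the
Lagrangian condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smoczyk and Wang attached a generalized mean curvature flow to each metric
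and complex connection on an almost K\"ahler manifold. They proved that
closed Lagrangian submanifolds stay Lagrangian along it when the connection
is Einstein. We give a short proof of this theorem in its full generality.
It consists of the trace of the structure equation, one application of the
Leibniz rule, and one integration by parts. It uses no Codazzi equation,
Weitzenb\"ock formula, maximum principle or Lagrangian neighbourhood.
\end{abstract}
\maketitle

\section{Introduction}

The mean curvature flow is a natural tool in the search for special
Lagrangian submanifolds \cite{ty}, because in a K\"ahler--Einstein manifold
it moves Lagrangians through Lagrangians \cite{sm}. Smoczyk and Wang
\cite{sw} extended this fact to a class of symplectic manifolds that
contains all cotangent bundles. The purpose of this article is to give a
simpler proof of their theorem.

Let $(N,\omega,g,J)$ be an almost K\"ahler manifold of dimension $2n$, and
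let $\hn$ be a connection on $TN$ with $\hn g=0$ and $\hn J=0$. Its torsion
is arbitrary. An immersion of an $n$-manifold $M$ into $N$ is
\emph{almost Lagrangian}, or totally real, if $TM\cap J(TM)=\{0\}$. Such an
immersion has a generalized mean curvature vector $\gmean$, which is the
usual one corrected by torsion terms (Definition \ref{gmcv} in
\S\ref{sec flow}). The \emph{generalized mean curvature flow} is the equation
\begin{equation}\label{gmcf}
\frac{\partial F}{\partial t}=\gmean
\end{equation}
for a smooth family $F:M\times[0,T)\to N$ of almost Lagrangian immersions
$F_t=F(\cdot,t)$. Its solvability is a consequence of standard parabolic
theory.

\begin{thm}[\cite{sw}]\label{short}
Every almost Lagrangian immersion $F_0$ of a closed manifold $M$ is the
initial value of a smooth solution of \eqref{gmcf} on a maximal interval
$[0,T)$, where $0<T\le\infty$.
\end{thm}

The main theorem requires a condition on the \emph{Ricci form}
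\[
\hrho(V,W)=\tfrac12\tr\bigl(\hR(V,W)\circ J\bigr),
\]
where $\hR$ is the curvature of $\hn$.

\begin{dfn}[\cite{sw}]
The connection $\hn$ is \emph{Einstein} if $\hrho=f\omega$ with
$f\in C^\infty(N)$.
\end{dfn}

\begin{thm}[\cite{sw}]\label{preserved}
Let $\hn$ be Einstein, let $M$ be closed, and let $F$ solve \eqref{gmcf} on
$[0,T)$. If $F_0$ is Lagrangian, then so is $F_t$ for every $t\in[0,T)$.
\end{thm}

Here is our strategy. Put $\beta=F_t^*\omega$, and let $\mu$ be the $1$-form
$\mu(X)=\omega(X,\gmean)$ on $M$, so that $\partial_t\beta=-d\mu$. Most of the
work in \cite{sw} goes into computing $d\mu$. We avoid this computation by
splitting $\mu$ before differentiating it:
\[
\mu=\xi+d^*\beta+\varepsilon,\qquad
d\xi=-F_t^*\hrho,\qquad |\varepsilon|\le C|\beta|.
\]
The form $\xi$ is the imaginary part of the trace of a connection matrix, so
the formula for $d\xi$ is immediate and has no error term. In the time
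derivative of $\int_M|\beta|^2$, the operator $d$ acting on the other two
terms can be moved onto $\beta$. Thus no derivative of $\varepsilon$ has to be
computed or estimated, and $d^*\beta$ contributes a square of the right sign.

Earlier proofs of Theorem \ref{preserved} and of its special cases follow two
routes. The first is taken in \cite{sm}, \cite{b1}, \cite{sw} and
\cite[\S2]{lp}. There one differentiates the second fundamental form, uses
the Codazzi equation and the Weitzenb\"ock formula to obtain a heat equation
for $\beta$, and applies the maximum principle. The second route constructs a
solution that is Lagrangian by design. Behrndt \cite{b2} does this in almost
Calabi--Yau manifolds with the Lagrangian neighbourhood theorem and a fully
nonlinear scalar equation. Lotay and Pacini \cite{lp} do it for their Maslov
flow, under an Einstein condition on the Chern connection, with the
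Nash--Moser theorem. This route still needs the relation between $\mu$ and
$\xi$ on Lagrangians, and in addition an existence theorem for an auxiliary
problem and uniqueness for the flow. Our proof of Theorem \ref{preserved}
uses no parabolic theory.

\begin{rem}
The individual steps have precedents. The form $\xi$ is, up to sign, the
Maslov form of Lotay and Pacini, who build on Borrelli \cite{bo}.
Proposition \ref{dxi} is their identity \cite[\S4]{lp}, and we include its
proof. Proposition \ref{split} is a variant of \cite[Lemma 3]{sw} with $\xi$
in place of the mean curvature form used there. In the K\"ahler case with the
Levi-Civita connection it follows from \cite[Proposition 2.5]{lp} and
\cite[\S2]{cjl}. The closest earlier argument is that of Collins, Jacob and
Lin \cite[Proposition 3.1]{cjl}. They integrate these identities by parts on
a fixed submanifold of a K\"ahler--Einstein manifold, in order to bound
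$\beta$ by the mean curvature. An integral estimate with Gronwall's
inequality is used by Bhattacharya, Warren and Weser \cite{bww} to show that a
para-K\"ahler analogue of the flow in \cite{b1} preserves Lagrangians. Our
contribution is to show that these ideas prove the whole of Theorem
\ref{preserved}, for arbitrary torsion, with no further computation.
\end{rem}

In \S\ref{sec ak} we fix conventions, and in \S\ref{sec lag} we introduce
$\xi$. In \S\ref{sec flow} we split $\mu$ and prove the theorems. Examples are
given in \S\ref{sec ex}.

\section{Almost K\"ahler manifolds and their connections}\label{sec ak}

We write $g=\langle\cdot,\cdot\rangle$. The almost complex structure $J$ is
orthogonal, and $\omega=\langle J\cdot,\cdot\rangle$ is closed. From
$\hn g=0$ and $\hn J=0$ we get $\hn\omega=0$. The torsion and curvature of
$\hn$ are
\[
\hT(V,W)=\hn_VW-\hn_WV-[V,W],\qquad
\hR(V,W)=[\hn_V,\hn_W]-\hn_{[V,W]}.
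\]
Let $\nabla$ be the Levi-Civita connection of $g$.

\begin{lem}\label{torsion}
For all vector fields $V,W$,
\[
\langle\hn_WW,V\rangle=\langle\nabla_WW,V\rangle+\langle\hT(V,W),W\rangle.
\]
\end{lem}

\begin{proof}
Both connections are metric, so $S_V=\hn_V-\nabla_V$ is a skew-symmetric
endomorphism. Since $\hT(V,W)=S_VW-S_WV$, we get
$\langle\hT(V,W),W\rangle=-\langle S_WV,W\rangle=\langle S_WW,V\rangle$.
\end{proof}

\section{The Maslov form of an almost Lagrangian submanifold}\label{sec lag}

Let $F:M\to N$ be almost Lagrangian. We regard $TM$ as a subbundle of
$F^*TN$, and we write $\hn$ also for the pulled-back connection. With $i$
acting as $J$, the bundle $F^*TN=TM\oplus J(TM)$ is complex and $\hn$ is
complex linear. A local frame $e_1,\dots,e_n$ of $TM$ is a complex frame of
$F^*TN$. Hence
\begin{equation}\label{theta}
\hn e_k=\theta^l_k\,e_l=(\re\theta^l_k)\,e_l+(\im\theta^l_k)\,Je_l
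\end{equation}
for a matrix $\theta$ of complex $1$-forms. Repeated indices are always
summed.

\begin{dfn}
The \emph{Maslov form} of $F$ is $\xi=\im\tr\theta$.
\end{dfn}

Changing the frame of $TM$ by a real matrix $a$ adds the real form
$\tr(a^{-1}da)$ to $\tr\theta$. So $\xi$ is a well-defined $1$-form on all of
$M$.

\begin{pro}\label{dxi}
The Maslov form satisfies $d\xi=-F^*\hrho$.
\end{pro}

\begin{proof}
The matrix of $F^*\hR$ is $d\theta+\theta\wedge\theta$, and
$\tr(\theta\wedge\theta)=0$. The real trace of a complex linear map is twice
the real part of its complex trace. Therefore
$F^*\hrho=\re(i\tr d\theta)=-d\xi$.
\end{proof}

\section{The generalized mean curvature flow}\label{sec flow}

\subsection{The generalized mean curvature vector and the Maslov form}

From now on $e_1,\dots,e_n$ is orthonormal for the induced metric. The
classical mean curvature vector is $\mean=(\nabla_{e_k}e_k)^\perp$. Because
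$F$ is almost Lagrangian, $\phi X=(JX)^\perp$ defines an isomorphism from
$TM$ to the normal bundle. The following is \cite[Definition 3]{sw}, paired
with $\phi X$.

\begin{dfn}\label{gmcv}
The \emph{generalized mean curvature vector} is the normal field $\gmean$ such
that, for all $X\in TM$,
\[
\langle\gmean,\phi X\rangle=\langle\mean,\phi X\rangle
+\langle\hT(\phi X,e_k),e_k\rangle+\langle\hT(X,e_k),\phi e_k\rangle.
\]
\end{dfn}

Recall that $\beta=F^*\omega$ and
$\mu(X)=\omega(X,\gmean)=\langle\gmean,\phi X\rangle$. The formal adjoint
$d^*$ of $d$ is given by $d^*\beta(X)=(\nabla^M_{e_k}\beta)(X,e_k)$, where
$\nabla^M$ is the Levi-Civita connection of the induced metric.

\begin{pro}\label{split}
Let $F_t$, $t\in[0,t_0]$, be a smooth family of almost Lagrangian immersions
of a closed manifold $M$. Then there is a constant $C$ such that on
$M\times[0,t_0]$
\[
\mu=\xi+d^*\beta+\varepsilon\qquad\text{with}\qquad|\varepsilon|\le C|\beta|.
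\]
\end{pro}

\begin{proof}
Work locally, with an orthonormal frame $e_k$ and a tangent field $X$ that
are smooth in space and time. Write $\equiv$ for equality up to finitely many
terms $\beta(Y,Z)$, where $Y$ and $Z$ are tangent fields, again smooth in
space and time. Then
\begin{align*}
\mu(X)
&=\langle\hn_{e_k}e_k,\phi X\rangle+\langle\hT(X,e_k),\phi e_k\rangle\\
&\equiv\omega(X,\hn_{e_k}e_k)+\omega(e_k,\hT(X,e_k))\\
&\equiv\omega(X,\hn_{e_k}e_k)+\omega(\hn_{e_k}X,e_k)+\omega(e_k,\hn_Xe_k)\\
&=e_k\bigl(\beta(X,e_k)\bigr)+\omega(e_k,\hn_Xe_k)\\
&\equiv d^*\beta(X)+\xi(X).
\end{align*}
The first line is Definition \ref{gmcv} combined with Lemma \ref{torsion}.
The second uses $\langle V,\phi Y\rangle=\omega(Y,V)-\beta(Y,V^\top)$. The
third expands the torsion and drops $\beta(e_k,[X,e_k])$. The fourth is the
Leibniz rule, since $\hn\omega=0$. The last follows from the formula for
$d^*\beta$ and from \eqref{theta}, which give
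\begin{align*}
e_k\bigl(\beta(X,e_k)\bigr)
&=d^*\beta(X)+\beta(\nabla^M_{e_k}X,e_k)+\beta(X,\nabla^M_{e_k}e_k),\\
\omega(e_k,\hn_Xe_k)&=\xi(X)+\beta\bigl(e_k,\re\theta^l_k(X)\,e_l\bigr).
\end{align*}
Taking $X=e_1,\dots,e_n$ shows that $|\varepsilon|\le C|\beta|$ near each
point of $M\times[0,t_0]$. By compactness one constant works everywhere.
\end{proof}

\subsection{Proof of the main theorems}

We begin with the preservation of the Lagrangian condition, which does not
depend on Theorem \ref{short}.

\begin{proof}[Proof of Theorem \ref{preserved}]
Fix $t_0\in(0,T)$. Since $d\omega=0$, Cartan's formula gives
$\partial_t\beta=-d\mu$. By Propositions \ref{dxi} and \ref{split} and the
Einstein condition,
\begin{equation}\label{evol}
\partial_t\beta=(f\circ F)\,\beta-d(d^*\beta+\varepsilon).
\end{equation}
Let $E(t)=\int_M|\beta|^2$, with the norm and the Riemannian measure of
$F_t^*g$. No orientation is needed. On the compact set $M\times[0,t_0]$, both
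$f\circ F$ and the time derivative of the metric are bounded. Hence, for
suitable constants $C_1,C_2,C_3$ and all $t\in[0,t_0]$,
\begin{align*}
E'&\le C_1E+2\int_M\langle\partial_t\beta,\beta\rangle
\le C_2E-2\int_M\langle d^*\beta+\varepsilon,d^*\beta\rangle\\
&\le C_2E+\frac12\int_M|\varepsilon|^2\le C_3E.
\end{align*}
Here we integrated by parts and then completed the square. So $e^{-C_3t}E$ is
nonnegative and nonincreasing, and it vanishes at $t=0$. Thus $\beta=0$ on
$[0,t_0]$, for every $t_0<T$.
\end{proof}

\begin{rem}\label{velocity}
The proof applies to any smooth family of almost Lagrangian immersions with
$|\omega(X,\partial_tF)-\mu(X)|\le C|\beta||X|$ for tangent $X$ on compact
time intervals, because the difference can be absorbed in $\varepsilon$. In
particular, a tangential velocity may be added to \eqref{gmcf}.
\end{rem}

For Theorem \ref{short} we have nothing to add to the observation in
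\cite{sw} that $\gmean-\mean$ is of first order. For completeness we write
out the usual DeTurck argument. It rests on the following standard fact; see
\cite[Ch.~15, \S7]{ta} and \cite{ba}. Suppose that a system for maps $G$ from
a closed manifold to a manifold has the local form
\begin{equation}\label{parab}
\partial_tG^\alpha=a^{ij}(x,t,G,dG)\,\partial_i\partial_jG^\alpha
+b^\alpha(x,t,G,dG),
\end{equation}
where $a,b$ are smooth and $(a^{ij})$ is positive definite for $1$-jets in an
open set. Then each smooth initial map with $1$-jet in that set has a unique
smooth solution for a short time. (Writing $G=\exp_{G_0}u$ gives a system of
the same form for a section $u$ of a vector bundle.)

\begin{proof}[Proof of Theorem \ref{short}]
For an immersion $G$, let $g_{ij}$ and $\Gamma^k_{ij}$ be the induced metric
and its Christoffel symbols. Let $\bar\Gamma^k_{ij}$ be those of $F_0^*g$, and
put $W^k=g^{ij}(\Gamma^k_{ij}-\bar\Gamma^k_{ij})$. The almost Lagrangian
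$1$-jets form an open set, on which $\gmean-\mean$ is a smooth function.
Therefore
\begin{equation}\label{deturck}
\partial_tG=\gmean+dG(W),\qquad G_0=F_0,
\end{equation}
has the form \eqref{parab} with $a^{ij}=g^{ij}$, and has a unique short-time
solution. If $\chi_t$ is the flow of $-W$, then $F_t=G_t\circ\chi_t$ solves
\eqref{gmcf}.

Conversely, given a solution $F$ of \eqref{gmcf}, let
$\chi_t:(M,F_t^*g)\to(M,F_0^*g)$ solve the harmonic map heat flow with
$\chi_0=\operatorname{id}$. This system is also of the form \eqref{parab}.
For small $t$, the map $G_t=F_t\circ\chi_t^{-1}$ solves \eqref{deturck} and
$\chi_t$ is the flow of $-W$. So solutions of \eqref{gmcf} are locally unique
in time. Any two with the same initial value then agree on their common
interval, and their union is the maximal solution.
\end{proof}

\section{Examples of flows covered by the proof}\label{sec ex}

\begin{exa}
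The Levi-Civita connection of a K\"ahler--Einstein manifold is Einstein and
has $\gmean=\mean$, so we recover the theorem of \cite{sm}. Theorem
\ref{preserved} also covers the cotangent bundle of any Riemannian manifold,
whose canonical connection has $\hrho=0$ by \cite[Theorem 1]{stw}.
\end{exa}

\begin{exa}
Let $N$ be K\"ahler with Ricci form $\rho=\lambda\omega+n\,d\sigma$, where
$\lambda$ is constant and $\sigma=-d\psi\circ J$ for a function $\psi$. As
noted in \cite{sw}, the connection $\hn=\nabla+\sigma\otimes J$ has
$\hrho=\rho-n\,d\sigma=\lambda\omega$. Definition \ref{gmcv} gives
\[
\mu(X)=\omega(X,\mean)+\sigma(X)\langle\phi e_k,\phi e_k\rangle
\equiv\omega\bigl(X,\mean-n(\nabla\psi)^\perp\bigr).
\]
By Remark \ref{velocity}, the proof applies to Behrndt's flow
$\partial_tF=\mean-n(\nabla\psi)^\perp$ from \cite{b1}.
\end{exa}

\begin{exa}
Let the almost K\"ahler structure and the connection depend smoothly on $t$,
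and replace the Einstein condition by $\partial_t\omega+\hrho=f\omega$. Then
$\partial_t\beta=F_t^*(\partial_t\omega)-d\mu$, so \eqref{evol} and the rest of
the proof are unchanged. This includes Smoczyk's result on mean curvature
flow coupled with K\"ahler--Ricci flow, which is reviewed in \cite[\S2]{lp}.
\end{exa}

\end{document}
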